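\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dl}{\underline d}
\newcommand{\du}{\overline d}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\dv}{div}
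\DeclareMathOperator{\dist}{dist}

\title[The critical exponent for bulk-surface systems]{The critical growth exponent for bulk-surface reaction-sorption-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study reaction-diffusion-advection systems in a bounded domain $\Omega\subseteq\R^d$ which are coupled by sorption, for instance of Langmuir type, to reaction-diffusion systems on $\partial\Omega$. For mass-controlled reaction networks we determine exactly how fast the intermediate sums of the rates may grow if solutions are to exist globally. In a phase of dimension $n$, with ratio $\kappa$ of largest to smallest diffusivity, the threshold is $1+2/\lambda_n(\kappa)$, where $\lambda_n(\kappa)<\min\{n,2\}$ is given by the anomalous exponent of Barenblatt's equation. Up to and including the threshold all solutions are global, and they are bounded if their mass is. For every larger exponent we construct a mass-dissipating system with finite-time blow-up. In particular, quadratic intermediate sums are admissible in both phases, in every dimension and for all diffusivities.
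\end{abstract}

\maketitle

\section{Introduction}

In a catalytic reactor, a dissolved substance is carried to the wall, is adsorbed there, migrates and reacts along the wall, and is eventually released in a different form. Membranes play a similar part in cell biology, and roads in models for the spreading of populations. In each case one arrives at two reaction-diffusion systems, one in a domain $\Omega\subseteq\R^d$ and one on its boundary $\Sigma$, which exchange mass through a flux condition.

The balance of mass bounds the concentrations in $L_1$. If the species diffuse at different speeds, this does not prevent concentration at a point: reactions may turn a fast species into a slow one near the point and reverse the conversion further out. Global existence theorems therefore restrict the growth of the reaction rates or, more generously, of certain triangular combinations of them, the \emph{intermediate sums}.

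The purpose of this paper is to find the optimal restriction for the model of Augner and Bothe \cite{AB}. Let $\kappa^\Omega$ and $\kappa^\Sigma$ be the ratios of the largest to the smallest diffusivity in the bulk and on the surface, and let $\mu^\Omega$ and $\mu^\Sigma$ be the orders of the intermediate sums. We define explicit numbers $\mu_n(\kappa)>\max\{2,1+2/n\}$ and prove that, under mass control, all solutions are global if
\[
 \mu^\Omega\le\mu_d(\kappa^\Omega)\qquad\text{and}\qquad\mu^\Sigma\le\mu_{d-1}(\kappa^\Sigma)
\]
(Theorem~\ref{thm:global}). Neither bound can be raised, for any smooth domain and any choice of diffusivities, once there are at least $d+3$ species (Theorem~\ref{thm:blowup}). Both results also hold for systems in the bulk alone with no-flux boundary conditions, where, to our knowledge, the threshold was not known either.

\section{A short overview of the literature}

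We begin with pure bulk systems, for which \cite{Pierre} surveys the duality method and linear intermediate sums. Quadratic rates were treated in all dimensions by Souplet \cite{Souplet}, by Caputo, Goudon and Vasseur \cite{CGV} and, under mass control alone and with slightly superquadratic growth, by Fellner, Morgan and Tang \cite{FMT}. Bouton, Desvillettes and Dietert \cite{BDD} allow quadratic intermediate sums for $d\le4$. For $d=1$, Yang, Kostianko, Sun, Tang and Zelik \cite{YKSTZ} reach slightly supercubic ones. Higher orders are possible if the diffusivities are sufficiently close \cite{CDF}. In the opposite direction, Pierre and Schmitt \cite{PS97,PS23} found self-similar blow-up under mass dissipation, for any superquadratic growth if the dimension is large, and for particular exponents in low dimensions.

For heterogeneous catalysis, global existence under a linear triangular condition goes back to Bothe, K\"ohne, Maier and Saal \cite{BKMS}. Augner and Bothe \cite[Theorem~9.9]{AB} added bulk chemistry and the unregularised Langmuir law. The preprint states this theorem for arbitrary $\mu^\Omega,\mu^\Sigma$, which is too much, see Example~\ref{ex:ode}; its Gronwall argument corresponds to $\mu^\Omega=\mu^\Sigma=1$. The ranges available so far are as follows.
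\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & bulk & surface\\\hline
journal version of \cite{AB}, as quoted in \cite{YT} & $\mu^\Omega<1+\frac2d$ & $\mu^\Sigma<1+\frac2{d+1}$\\
Morgan and Tang \cite{MT} & $\mu^\Omega<1+\frac2d$ & $\mu^\Sigma\le1+\frac4{d+1}$\\
Yang and Tang \cite{YT}, $d\ge4$ & $\mu^\Omega<1+\frac2d$ & $\mu^\Sigma<2$
\end{tabular}
\end{center}
All of them lie strictly inside our range. Morgan and Tang also allow larger $\mu^\Sigma$ for nearly equal surface diffusivities. The papers \cite{MT,YT} have no advection, but they admit certain superlinear exchange terms, which lie outside the sorption model and are not considered here.

Our proof borrows from several sources. The self-similar solution of Barenblatt's equation is due to Barenblatt and Sivashinsky \cite{BS} and to Kamin, Peletier and V\'azquez \cite{KPV}; see also \cite{AT,CS}. We use it as a dual function, in the way the backward heat kernel is used in the monotonicity formulae of Struwe and Huisken \cite{Struwe,Huisken}. The scheme of rescaling, rigidity and $\eps$-regularity also comes from that theory. The polynomial energies are those of \cite{MT}, and a Morrey bound was combined with such energies for $d=1$ in \cite{YKSTZ}. Reading off the rates from a prescribed singular solution is the idea of \cite{PS97}. What we add is the sharp Morrey exponent, the exclusion of concentration at the endpoint, the decoupling of the two phases and the matching examples.

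Sections~\ref{sec:model}--\ref{sec:local} introduce the model, the exponent, the standing assumptions and the local theory. Section~\ref{sec:aux} contains the estimates for a single phase. Global existence is proved in Section~\ref{sec:global}, and optimality in Section~\ref{sec:blowup}.

\section{Modelling assumptions}\label{sec:model}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded domain with $C^{2,1}$-boundary $\Sigma$ and outer normal $\vec\nu$. The bulk and surface concentrations $\vec c=(c_i)$ and $\vec c^\Sigma=(c_i^\Sigma)$ of $N$ species obey
\begin{equation}\label{eq:sys}
\begin{aligned}
 \partial_tc_i+\vec v\cdot\nabla c_i-d_i\Delta c_i&=r_i^\Omega(\vec c)&&\text{in }\Omega,\\
 \partial_tc_i^\Sigma-d_i^\Sigma\Delta_\Sigma c_i^\Sigma&=r_i^\Sigma(\vec c^\Sigma)+s_i^\Sigma(\vec c,\vec c^\Sigma)&&\text{on }\Sigma,\\
 -d_i\partial_{\vec\nu}c_i&=s_i^\Sigma(\vec c,\vec c^\Sigma)&&\text{on }\Sigma.
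\end{aligned}
\end{equation}
The velocity $\vec v$ is given, the diffusivities $d_i,d_i^\Sigma$ are positive constants, and
\[
 \kappa^\Omega=\max_{i,j}d_i/d_j,\qquad\kappa^\Sigma=\max_{i,j}d_i^\Sigma/d_j^\Sigma .
\]
The main example of a sorption rate is the Langmuir law
\begin{equation}\label{eq:langmuir}
 s_i^\Sigma=k_i^{\rm ad}c_i(1-\theta)^+-k_i^{\rm de}c_i^\Sigma,\qquad\theta=\sum_j\sigma_jc_j^\Sigma,\qquad k_i^{\rm ad},k_i^{\rm de},\sigma_j>0 .
\end{equation}
For concentration vectors, $|\cdot|$ is the $\ell_1$-norm. Vector inequalities are meant componentwise, $\vec e=(1,\dots,1)^{\mathsf T}$, and $W_q^{(1,2)}$ is the space of functions with one time and two space derivatives in $L_q$. Generic positive constants are denoted by $C$ and, if small, by $c_0$.

\section{On the dual problem and its anomalous exponent}\label{sec:exponent}

The total mass in one phase diffuses with a coefficient of which one only knows upper and lower bounds. We therefore need a function which is a dual supersolution for all these coefficients at once. We construct it directly, since the proofs use its fine properties.

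Let $n\ge1$, $0<\lambda<\min\{n,2\}$ and $\beta=n-\lambda$. For positive radial functions $\Psi(y)$ and $a(y)$ on $\R^n$, where $y$ is the radius, put $P=-y\Psi'/\Psi$. Then
\begin{equation}\label{eq:riccati}
\begin{gathered}
 a\Delta\Psi+\frac y2\Psi'+\frac\beta2\Psi=\frac{a\Psi}{y^2}\big(\Rc(y,P,1/a)-yP'\big),\\
 \Rc(y,P,b):=P^2-(n-2)P-\frac{by^2}2(P-\beta).
\end{gathered}
\end{equation}
With $w(\tau)=\tau^{\beta/2-1}|1-\tau|^{\lambda/2-1}$ define
\[
 \Psi_\inn(y)=\int_0^1e^{-\tau y^2/4}w(\tau)\dd\tau,\qquad\Psi_\out(y)=\int_1^\infty e^{-\tau y^2/4}w(\tau)\dd\tau .
\]
For $a=1$ the operator in \eqref{eq:riccati} maps the integrand to $-\partial_\tau[\tau(\tau-1)we^{-\tau y^2/4}]$, so it annihilates both functions. Thus the corresponding $P_\inn$ and $P_\out$ solve $yP'=\Rc(y,P,1)$.

\begin{lemma}[Matching]\label{lem:matching}
Each of $P_\inn-\beta$ and $P_\out-\beta$ has exactly one positive zero, $y_\inn$ resp.\ $y_\out$, where it changes sign from negative to positive. The function $\kappa_n(\lambda):=(y_\inn/y_\out)^2$ is a continuous, strictly increasing bijection from $(0,\min\{n,2\})$ onto $(1,\infty)$.
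\end{lemma}

\begin{proof}
Where $P=\beta$ we have $yP'=\beta(2-\lambda)>0$, so there is at most one zero. The zeros are the critical points of $y^\beta\Psi$. The function $y^\beta\Psi_\out$ tends to $0$ at infinity, and also at $0$ because $\beta>(n-2)^+$. The function
\[
 y^\beta\Psi_\inn(y)=\int_0^{y^2}e^{-\sigma/4}\sigma^{\beta/2-1}(1-\sigma/y^2)^{\lambda/2-1}\dd\sigma
\]
vanishes at $0$ and has a finite limit at infinity. It exceeds this limit for large $y$, since $(1-z)^{\lambda/2-1}\ge1+(1-\lambda/2)z$. Hence both functions have an interior maximum. By the sign change, $y_\inn$ and $y_\out$ depend continuously on $\lambda$.

Let $\beta_1<\beta_2$, let $R_j=P_j/\beta_j$ belong to $\beta_j$, and put $D=R_2-R_1$. Then
\[
 yD'=(\beta_2-\beta_1)R_2^2+\big(\beta_1(R_1+R_2)-(n-2)-y^2/2\big)D,
\]
so $ED$ is strictly increasing for a positive integrating factor $E$. In the inner case $R_j=O(y^2)$ and $ED=O(y^n)$ as $y\to0$, whence $D>0$. In the outer case $2P_j/y^2\to1$ as $y\to\infty$, so $D<0$ for large $y$ and hence everywhere. Consequently $y_\inn$ increases and $y_\out$ decreases strictly with $\lambda$.

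The quotient $2P/y^2$ is the mean of $\tau$ with respect to the integrand, which concentrates at $\tau=1$ as $\lambda\to0$. So both zeros tend to $\sqrt{2n}$ in this limit. At $\lambda=\min\{n,2\}$ the function $\Psi_\out$ is still defined, and $(y^\beta\Psi_\out)'<0$: either $\beta=0$, or $\lambda=2$ and $y^\beta\Psi_\out=\int_{y^2}^\infty e^{-\sigma/4}\sigma^{\beta/2-1}\dd\sigma$. By continuity, $y_\out\to0$ as $\lambda\to\min\{n,2\}$.
\end{proof}

\begin{definition}[Critical exponent]
Let $\lambda_n$ be the inverse of $\kappa_n$, and set
\[
 \mu_n(\kappa):=1+\frac2{\lambda_n(\kappa)}\quad(\kappa>1),\qquad\mu_n(1):=\infty .
\]
\end{definition}

Thus $\mu_n(\kappa)$ decreases continuously from $\infty$ to the limit $2$ if $n\ge2$, and to the limit $3$ if $n=1$.

\begin{example}
For $n=3$ and $\lambda=1$ one has $y_\out^2=2$, while $y_\inn/2\approx1.502$ is the positive inflection point of Dawson's integral. Hence $\mu_3(\kappa)\ge3$ precisely for $\kappa\le\kappa_3(1)\approx4.51$.
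\end{example}

\begin{lemma}[The dual kernel]\label{lem:kernel}
Let $0<\dl<\du$, $\lambda=\lambda_n(\du/\dl)$ and $\beta=n-\lambda$. There are $\xi>0$ and a positive $C^{1,2}$-function $\phi(s,x)=s^{-\beta/2}\Phi(y)$, $y=|x|/\sqrt s$, on $(0,\infty)\times\R^n$ such that $\Delta\phi<0$ for $y<\xi$, $\Delta\phi>0$ for $y>\xi$, and
\begin{gather}
 \partial_s\phi=\max\{\dl\Delta\phi,\du\Delta\phi\},\label{eq:barenblatt}\\
 \Phi(y)\le Ce^{-c_0y^2},\qquad|\nabla^j\phi|\le Cs^{-j/2}(1+y)^j\phi\quad(j=1,2).\label{eq:gauss}
\end{gather}
The restriction of $\phi$ to $\{y\le\xi\}$ is smooth.
\end{lemma}

\begin{proof}
Put $\xi=\dl^{1/2}y_\inn=\du^{1/2}y_\out$. Let $\Phi(y)=\Psi_\inn(\dl^{-1/2}y)$ for $y\le\xi$, and continue it continuously by a multiple of $\Psi_\out(\du^{-1/2}y)$. With $a=\dl$ resp.\ $a=\du$, the two pieces satisfy $\partial_s\phi=a\Delta\phi=(P-\beta)\phi/(2s)$. At $\xi$ we have $P=\beta$ from both sides, so $\Phi$ is $C^2$. The signs and \eqref{eq:barenblatt} follow from Lemma~\ref{lem:matching}. The bounds follow from $2P_\out/y^2\to1$ and the differential equation.
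\end{proof}

\section{Assumptions on the nonlinear problem}\label{sec:assumptions}

The following is assumed throughout.

\begin{assumption}[Regularity, signs and growth]\label{ass:general}\leavevmode
\begin{enumerate}
\item The velocity $\vec v\in C([0,\infty);C^1(\overline\Omega;\R^d))$ satisfies $\dv\vec v=0$ in $\Omega$ and $\vec v\cdot\vec\nu=0$ on $\Sigma$.
\item Each $\vec r\in\{\vec r^\Omega,\vec r^\Sigma\}$ is locally Lipschitz on $\R_+^N$, with $r_i(\vec z)\ge0$ if $z_i=0$, and $|\vec r(\vec z)|\le C(1+|\vec z|)^\gamma$ for some $\gamma<\infty$.
\item The rates $s_i^\Sigma$ are locally Lipschitz on $\R_+^{2N}$, with $s_i^\Sigma\le0$ if $c_i=0$, $s_i^\Sigma\ge0$ if $c_i^\Sigma=0$, and, for some $k>0$,
\[
 -k(1+|\vec c^\Sigma|)\le s_i^\Sigma(\vec c,\vec c^\Sigma)\le k(1+|\vec c|).
\]
\end{enumerate}
\end{assumption}

This is implied by \cite[Assumption~5.1]{AB} and includes \eqref{eq:langmuir}. We need neither monotonicity of the sorption rates nor growth bounds for derivatives.

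\section{Positivity and local-in-time well-posedness}\label{sec:local}

\begin{definition}
A \emph{solution} on $[0,T)$ is a non-negative pair $(\vec c,\vec c^\Sigma)$ which is continuous on $[0,T)\times\overline\Omega$ resp.\ $[0,T)\times\Sigma$, is of class $W_q^{(1,2)}$ on compact subintervals of $(0,T)$ for all $q<\infty$, and satisfies \eqref{eq:sys} almost everywhere.
\end{definition}

\begin{lemma}[Local solutions]\label{lem:local}
For continuous non-negative initial data there is a unique maximal solution on some interval $[0,T_{\max})$. If $T_{\max}<\infty$, the solution is unbounded.
\end{lemma}

\begin{proof}
The argument is standard. Extend the rates by replacing their arguments with the positive parts. The Neumann heat kernel $G_i$ of $d_i\Delta$ satisfies
\[
 |\partial_t^j\nabla_x^lG_i(t,x,x')|\le Ct^{-(d+2j+l)/2}e^{-c_0|x-x'|^2/t},\qquad2j+l\le2,\quad t\le1,
\]
see \cite{GM}. By symmetry and the semigroup law, a further derivative in $x'$ costs a factor $t^{-1/2}$. Write the bulk equation as
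\[
 c_i(t)=e^{td_i\Delta}c_i(0)+\int_0^t\Big[\int_\Omega\big(G_ir_i^\Omega+c_i\vec v\cdot\nabla_{x'}G_i\big)-\int_\Sigma G_is_i^\Sigma\Big]\dd\tau,
\]
with $G_i$ evaluated at time $t-\tau$, and use Duhamel's formula on $\Sigma$. On $[0,T]$ the integral operators have norm $O(\sqrt T)$ in the supremum norm. The contraction principle gives a unique continuous mild solution and the continuation criterion.

By the kernel bounds, $\vec c$ is H\"older continuous for $t>0$ with every parabolic exponent below $1$. Maximal regularity on $\Sigma$ \cite{PrSi} gives $\vec c^\Sigma\in W_q^{(1,2)}$ for positive times. Hence $s_i^\Sigma$ lies in the Neumann trace space $W_q^{(1/2-1/2q,\,1-1/q)}$. Maximal regularity in $\Omega$ \cite{DHP}, applied after a cut-off in time, gives $\vec c\in W_q^{(1,2)}$ for positive times. Finally, $r_i^\Omega\ge0\ge s_i^\Sigma$ where $c_i<0$, and $r_i^\Sigma+s_i^\Sigma\ge0$ where $c_i^\Sigma<0$. Testing with the negative parts shows that they vanish.
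\end{proof}

\section{Auxiliary estimates for a single phase}\label{sec:aux}

To treat both phases together, let $M$ be a compact $n$-dimensional Riemannian manifold without boundary whose metric is Lipschitz in a finite atlas. We shall take $M=\Sigma$, or the \emph{double} of $\overline\Omega$, which consists of two copies glued along $\Sigma$. In terms of the signed distance $\tau$ to $\Sigma$, the metric of the double has the form $\mathrm d\tau^2+g_{|\tau|}$ and is therefore Lipschitz.

After an affine change of coordinates, each $x_0\in M$ is the origin of a chart of fixed size in which the metric equals the Euclidean one at $0$. In such a \emph{centred chart},
\begin{equation}\label{eq:freeze}
 |\Delta_M\psi-\Delta\psi|\le C\big(|x||\nabla^2\psi|+|\nabla\psi|\big).
\end{equation}
We write $B_r(x)$ for geodesic balls. Fix a smooth cut-off $\zeta$ in the chart and a small $\rho_0\le1$, both independent of $x_0$, such that $\zeta=1$ on $B_{4\rho_0}(x_0)$. We may assume that geodesic and Euclidean distances in the chart differ at most by a factor $2$.

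Let $d_i\in[\dl,\du]$ with $\dl<\du$, and take $\lambda,\beta,\xi,\phi$ from Lemma~\ref{lem:kernel}. For a bounded vector field $\vec b$ put
\[
 \Lc_i=\partial_t+\dv(\,\cdot\;\vec b)-d_i\Delta_M .
\]
Inequalities for $\Lc_i$ are understood weakly, for a.e.\ $t$, with non-negative test functions in $H^1(M)$. Let $T_*\le\infty$, and let $\vec u:[0,T_*)\times M\to\R_+^N$ be continuous and locally of class $H^1$ in $(0,T_*)\times M$. We assume that $U:=|\vec u|$ satisfies
\begin{equation}\label{H1}\tag{H1}
 \int_MU(t)\le\Lambda,\qquad\sum_i\Lc_iu_i\le\Lambda(1+U)+\mm_t
\end{equation}
with non-negative measures $\mm_t$. The constants $C$ below do not depend on $\mm$. Concentration is measured by
\[
 \vartheta(t,x,r):=r^{-\beta}\int_{B_r(x)}U(t).
\]

\begin{lemma}[Monotonicity formula]\label{lem:mono}
There are $C_0,C_1>0$ such that the following holds. For $\tau>0$ and $x_0\in M$ put, in the chart centred at $x_0$,
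\[
 \Theta_{\tau,x_0}(s)=e^{C_0s^{1/4}}\int_MU(\tau-s)\,\zeta\phi(s)+C_1s,\qquad0<s\le2,\quad\tau-s\in[0,T_*).
\]
Then, for $s<s'$,
\[
 \Theta_{\tau,x_0}(s)\le\Theta_{\tau,x_0}(s')+C\int_s^{s'}\!\int_M\zeta\phi(\sigma)\dd\mm_{\tau-\sigma}\dd\sigma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:barenblatt},
\begin{equation}\label{eq:omega}
 \omega_i:=\partial_s\phi-d_i\Delta\phi=(\du-d_i)(\Delta\phi)^++(d_i-\dl)(\Delta\phi)^-\ge0 .
\end{equation}
Together with \eqref{eq:freeze} and \eqref{eq:gauss} this gives
\[
 (-\partial_s+d_i\Delta_M+\vec b\cdot\nabla)(\zeta\phi)\le Cs^{-1/2}(1+y)^3\zeta\phi+C\le Cs^{-3/4}\zeta\phi+C .
\]
For the last step, distinguish $y\le s^{-1/12}$ from $y>s^{-1/12}$ and use the Gaussian decay in the second case. Now test \eqref{H1} with $\zeta\phi$. Since $\int_M\zeta\phi\le C$, the integral $J(s)=\int_MU(\tau-s)\zeta\phi(s)$ satisfies
\[
 J'\ge-Cs^{-3/4}J-C-\int_M\zeta\phi\dd\mm_{\tau-s}.
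\]
Multiplication by the integrating factor proves the claim.
\end{proof}

\begin{corollary}[Morrey estimates]\label{cor:morrey}
Let $\rho\le\rho_0$.
\begin{enumerate}
\item Let $\alpha>\lambda$ and $T<T_*$. Suppose that $\int_{(t-r^2)^+}^t\mm_\tau(B_r(x))\dd\tau\le Ar^{n-\alpha}$ for all $x$, $r\le\rho$ and $t\le T$. Then
\[
 \int_{B_r(x)}U(t)\le C(A+\rho^{-n})r^{n-\alpha}\qquad\text{for }r\le\rho,\quad\rho^2\le t\le T .
\]
\item If $\mm=0$, then $K:=\sup_{t,x,r}\vartheta(t,x,r)<\infty$. Moreover, for $r\le\rho$, $t\ge\rho^2$ and $R\ge1$,
\begin{equation}\label{eq:propagate}
 \vartheta(t,x,r)\le C\big(R^n\vartheta(t-\rho^2,x,R\rho)+K/R+\rho^2\big).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mono} with $\tau=t+r^2$, $s=r^2$ and $s'=r^2+\rho^2$. We have $\vartheta(t,x,r)\le C\Theta_{\tau,x}(s)$ and $\Theta_{\tau,x}(s')\le C\rho^{-\beta}$. By covering and Gaussian decay, the part $4^jr^2\le\sigma\le4^{j+1}r^2$ of the source integral is at most $CA(2^jr)^{\lambda-\alpha}$. Summation over $j\ge0$ gives (1).

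If $\mm=0$, the same estimate with a fixed $\rho<\sqrt{T_*}$ bounds $\vartheta$ for $r\le\rho$ and $t\ge\rho^2$. For $r\ge\rho$ use the mass bound, and for $t\le\rho^2$ the continuity of $\vec u$. To obtain \eqref{eq:propagate}, split the integral in $\Theta_{\tau,x}(s')$ at distance $R\rho$ from $x$. The outer part is at most $CK\sum_j(2^jR)^\beta e^{-c_04^jR^2}\le CK/R$.
\end{proof}

For the rest of this section we assume in addition that
\begin{equation}\label{H2}\tag{H2}
 \mm=0,\qquad\Lc_iu_i\le f_i,\qquad Q\vec f\le\Lambda(1+U)^{1+2/\lambda}\vec e,\qquad|\vec f|\le\Lambda(1+U)^\gamma,
\end{equation}
where $Q\in\R_+^{N\times N}$ is lower triangular with positive diagonal.

\begin{lemma}[$\eps$-regularity]\label{lem:eps}
For each integer $p\ge2$ there are $\eps_p,C_p>0$ with the following property. Let $\rho\le\rho_0$ and $\rho^2<t_0<T_*$. If $\vartheta(t,x,r)\le\eps_p$ for all $t\in[t_0-\rho^2,t_0]$, $x\in B_\rho(x_0)$ and $r\le\rho$, then
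\[
 \int_{B_{\rho/2}(x_0)}U(t_0)^p+\int_{t_0-\rho^2/2}^{t_0}\int_{B_{\rho/2}(x_0)}\big(U^{p-2}|\nabla\vec u|^2+\rho^{-2}U^p\big)\le C_p\rho^{n-\lambda p}.
\]
\end{lemma}

\begin{proof}
Replace $\vec u$ by $\rho^\lambda\vec u(t_0+\rho^2t,\cdot)$ and the metric $g$ by $\rho^{-2}g$. This preserves $\vartheta$ and the bounds for $\vec b$ and $Q\vec f$, so we may take $\rho=1$ and $t_0=0$. Let $0\le\eta\le1$ be a Lipschitz cut-off which equals $1$ on $[-\frac12,0]\times B_{1/2}$ and vanishes at $t=-1$ and outside $B_1$. Put $m=2p+2>\lambda p+2$.

\emph{Energy inequality.} Following \cite{MT}, set
\[
 \pi_\ell(\vec u)=\binom{|\ell|}{\ell}\prod_ih_i^{\ell_i^2}u_i^{\ell_i},\qquad H=\sum_{|\ell|=p}\pi_\ell,
\]
where $\ell$ is a multi-index and $h_i\ge1$. Then $H$ is comparable to $U^p$, and
\[
 \partial_iH=p\sum_{|\ell|=p-1}\pi_\ell\,h_i^{2\ell_i+1},\qquad
 \partial_i\partial_jH=p(p-1)\sum_{|\ell|=p-2}\pi_\ell\,h_i^{2\ell_i+1}h_j^{2\ell_j+1}h_i^{2\delta_{ij}} .
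\]
If all $h_i$ are large, the symmetric part of the matrix $(d_ih_i^{2\delta_{ij}})_{ij}$ is positive definite. Hence
\[
 \sum_{i,j}d_i\,\partial_i\partial_jH\,\nabla u_i\cdot\nabla u_j\ge c_0U^{p-2}|\nabla\vec u|^2 .
\]
By back substitution there is $A=A(Q)\ge1$ such that each positive vector $\vec z$ with $z_i\ge Az_{i+1}$ is a non-negative combination of the rows of $Q$. If we choose $h_i\ge Ah_{i+1}^{2p-1}$, this applies to $(h_i^{2\ell_i+1})_i$ for all $|\ell|=p-1$. Thus $\sum_if_i\partial_iH\le C(1+U)^{p+2/\lambda}$.

Test $\Lc_iu_i\le f_i$ with $\eta^m\partial_iH(\vec u)$ and sum. The drift and cut-off terms are bounded by $C\eta^{m-1}(U^p+U^{p-1}|\nabla\vec u|)$. Young's inequality and $\eta^{m-2}U^p\le\eta^mU^{p+2/\lambda}+1$ yield
\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\int\eta^mH+c_0\int\eta^mU^{p-2}|\nabla\vec u|^2\le C\int\eta^mU^{p+2/\lambda}+C .
\end{equation}

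\emph{Interpolation.} We use truncation, as in \cite{Ledoux}. Fix $t$ and a level $L=2^j\ge1$, and put $r=(C_*\eps_p/L)^{1/\lambda}$. Here $C_*$ is large and $\eps_p\le1/C_*$. By Chebyshev's inequality, $\{U>L\}$ fills at most half of any ball $B$ of radius $r$ centred in $B_1$. Poincar\'e's inequality for $\min\{(U-L)^+,L\}$ gives
\[
 L^2\,|B\cap\{U>2L\}|\le Cr^2\int_{4B\cap\{L<U<2L\}}|\nabla U|^2 .
\]
Cover $B_1$ by such balls, with bounded overlap of the balls $4B$. Since $\sup_B\eta^m\le C\inf_{4B}\eta^m+Cr^m$, we obtain
\[
 \int_{\{U>2L\}}\eta^m\le Cr^2L^{-2}\int_{\{L<U<2L\}}\eta^m|\nabla U|^2+Cr^m .
\]
Multiply by $L^{p+2/\lambda}$ and sum over $j$. The last terms are summable because $m>\lambda p+2$, and so
\[
 \int\eta^mU^{p+2/\lambda}\le C\eps_p^{2/\lambda}\int\eta^mU^{p-2}|\nabla\vec u|^2+C .
\]
For small $\eps_p$ this is absorbed in \eqref{eq:energy}. Integration in time finishes the proof.
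\end{proof}

Corollary~\ref{cor:morrey} bounds $\vartheta$, whereas Lemma~\ref{lem:eps} requires it to be small. The next result closes this gap. The reason behind it is that equality in the monotonicity formula forces the slow and the fast species to separate sharply, which the rates cannot achieve.

\begin{proposition}[No concentration]\label{prop:noconc}
We have $\sup_{t,x}\vartheta(t,x,r)\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
Suppose that $\vartheta(t_k,x_k,r_k)\ge\eps_0>0$ with $r_k\to0$. By continuity of $\vec u$, the times $t_k$ stay away from $0$.

\emph{Step 1: a limit without dissipation.} Put $\tau_k=t_k+r_k^2$. On $[r_k^2,r_k]$ the functions $\Theta_k=\Theta_{\tau_k,x_k}$ are non-decreasing and lie between two positive constants. Divide this interval into $\lfloor|\log r_k|^{1/2}\rfloor$ parts of equal logarithmic length. Let $\rho_k^2$ be the geometric midpoint of a part on which $\Theta_k$ increases least. Then $\rho_k\to0$, $r_k/\rho_k\to0$ and, along a subsequence,
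\[
 \Theta_k(\rho_k^2s)\to\Theta_*>0\qquad\text{for every }s>0 .
\]
In the chart centred at $x_k$ set $\vec u^k(t,x)=\rho_k^\lambda\vec u(\tau_k+\rho_k^2t,\rho_kx)$. Since $\vartheta\le K$, a subsequence of $u_i^k$ converges weakly to a measure $\uu_i=\uu_{i,t}\dd t$ on $(-\infty,0)\times\R^n$. For $\uu=\sum_i\uu_i$ and a.e.\ $t$ we have
\begin{equation}\label{eq:limit}
 \uu_t(B_r(x))\le CKr^\beta\quad\text{for all }x,r,\qquad\int\phi(-t)\dd\uu_t=\Theta_* .
\end{equation}
Here and below, the first bound and \eqref{eq:gauss} control the tails of all integrals involving $\phi$. By \eqref{eq:freeze}, the inequality in \eqref{H1} becomes $\sum_i(\partial_t-d_i\Delta)\uu_i=-\varpi$ with a measure $\varpi\ge0$. Testing with $\chi(t)\phi(-t,x)$, where $0\le\chi\in C_c^\infty(-\infty,0)$, gives
\[
 \int\chi\phi\dd\varpi+\sum_i\int\chi\omega_i\dd\uu_i=\Theta_*\int\chi'=0 .
\]
Hence $\varpi=0$. We may thus take $t\mapsto\uu_t$ weakly continuous, and \eqref{eq:limit} holds for all $t<0$. Let $D_\inn=\{|x|<\xi\sqrt{-t}\}$ and $D_\out=\{|x|>\xi\sqrt{-t}\}$. By \eqref{eq:omega},
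\begin{equation}\label{eq:segregation}
 \uu_i(D_\inn)=0\ \text{ if }d_i>\dl,\qquad\uu_i(D_\out)=0\ \text{ if }d_i<\du .
\end{equation}

We also note that for $0<\delta\le1\le R$ there is $c_0>0$ with
\begin{equation}\label{eq:spread}
 \uu_t(B_{\delta r}(x))\ge c_0\,\uu_{t-r^2}(B_{Rr}(x))\qquad\text{for all }t<0,\ x\in\R^n,\ r>0 .
\end{equation}
Indeed, by scaling let $r=1$ and $x=0$. Let $l$ decrease linearly from $2R$ to $\delta$ as $\tau$ runs through $[0,1]$, and put $q=(1-|x|^2/l(\tau)^2)^+$. For large $\Gamma$ and all $i$,
\[
 (\partial_\tau+d_i\Delta)(e^{\Gamma\tau}q^3)\ge e^{\Gamma\tau}(\Gamma q^3-Cq^2+c_0q)\ge0 .
\]
As $\varpi=0$, the integral $\int e^{\Gamma\tau}q^3\dd\uu_{t-1+\tau}$ is non-decreasing in $\tau$, which proves \eqref{eq:spread}.

\emph{Step 2: the limit does not concentrate on the interface.} Fix $\bar t<0$ and $\bar x$ with $|\bar x|=\xi\sqrt{-\bar t}$. The function $J(s)=\int\phi(s,x-\bar x)\dd\uu_{\bar t-s}$ satisfies
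\[
 J'(s)=\sum_i\int\omega_i(s,x-\bar x)\dd\uu_{i,\bar t-s}\ge0 .
\]
We claim that $J(0+)=0$. Otherwise the tail bound gives an $R$ with $\uu_{\bar t-s}(B_{R\sqrt s}(\bar x))\ge c_0s^{\beta/2}$ for all $s>0$. Let $B^s$ be the ball with centre $\bar x+\frac12\xi\sqrt s\,\bar x/|\bar x|$ and radius $\frac14\xi\sqrt s$. By \eqref{eq:spread}, applied between the times $\bar t-2s$ and $\bar t-s$, we get $\uu_{\bar t-s}(B^s)\ge c_0s^{\beta/2}$. For small $s$ the set $\{\bar t-s\}\times B^s$ lies in $D_\out$, where only species with $d_i=\du$ are present. For these, $\omega_i(s,x-\bar x)\ge c_0s^{-1-\beta/2}$ on $B^s$, because $|x-\bar x|\le\frac34\xi\sqrt s$ there. Thus $J'(s)\ge c_0/s$ for a.e.\ small $s$, which is impossible.

\emph{Step 3: regularity near the interface.} We work in the rescaled variables, in which the metrics converge locally uniformly to the Euclidean one. Choose $R$ so that $CK/R\le\eps_2/3$ in \eqref{eq:propagate}, and let $\eps'>0$. By Step~2 there is $\sigma\in(0,|\bar t|/2)$ such that
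\[
 \uu_t\big(\overline{B_{8R\sqrt\sigma}(\bar x)}\big)\le\eps'\sigma^{\beta/2}\qquad\text{for }t\in[\bar t-3\sigma,\bar t-2\sigma].
\]
By weak convergence, for large $k$ there is a time $t_k'$ in this interval at which $|\vec u^k|$ has mass at most $2\eps'\sigma^{\beta/2}$ in this ball. Let $|t-\bar t|\le\sigma$ and $x\in B_{\sqrt\sigma}(\bar x)$, and apply \eqref{eq:propagate} with $\rho^2=t-t_k'\in[\sigma,4\sigma]$. After rescaling, its last term is $C\rho_k^2\rho^2\to0$. If $\eps'$ is small and $k$ is large, we conclude that $\vec u^k$ satisfies $\vartheta(t,x,r)\le\eps_2$ for all $r\le\sqrt\sigma$.

Lemma~\ref{lem:eps}, with $p=2$ and $t_0=\bar t+\sigma/4$, now bounds $\vec u^k$ and $\nabla\vec u^k$ in $L_2$ on a fixed neighbourhood of $(\bar t,\bar x)$. Hence near every point of the interface each $\uu_i$ has a density in $L_2(H^1)$. By \eqref{eq:segregation} and $\dl<\du$, this density vanishes on at least one side. Its trace on the interface is therefore zero.

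\emph{Step 4: conclusion.} In $D_\inn$, the measure $\uu$ solves the heat equation with diffusivity $\dl$. By Step~3 its density $V$ belongs to $L_2(H_0^1)$, locally in time. The function $\psi(t,x)=-\Delta\phi(-t,x)$ is positive in $D_\inn$, smooth up to the interface and zero on it, and it solves $\partial_t\psi+\dl\Delta\psi=0$. Since $\chi(t)\psi$ is an $H^1$-limit of functions with compact support in $D_\inn$, it is an admissible test function. Integrating by parts, with $V$ of zero trace, we find that $\int V(t)\psi(t)\dd x$ is independent of $t$. By \eqref{eq:limit} it is at most $C/|t|$. Letting $t\to-\infty$ gives $V=0$. Then \eqref{eq:spread} forces $\uu=0$, contrary to $\Theta_*>0$.
\end{proof}

\begin{corollary}[Boundedness]\label{cor:bounded}
Under \eqref{H1} and \eqref{H2}, the function $\vec u$ is bounded on $[0,T_*)\times M$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:noconc}, Lemma~\ref{lem:eps} applies for each $p$ at a fixed small scale, uniformly in $(t_0,x_0)$. Since $\vec u$ is bounded near $t=0$, we get $\sup_t\|U(t)\|_{L_p}<\infty$ for all $p<\infty$. The same then holds for $\vec f$. The local maximum estimate for weak subsolutions bounds $u_i$ on a cylinder by the $L_2$-norm of $u_i$ and the $L_q$-norm of $f_i$, $q>(n+2)/2$, on a larger one \cite[Chapter~III, \S8]{LSU}. Apply it on cylinders of fixed size.
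\end{proof}

\section{Global-in-time existence}\label{sec:global}

A superlinear bound on the intermediate sums is of no use without some control of the mass.

\begin{example}\label{ex:ode}
Take $N=1$, the law \eqref{eq:langmuir}, $r^\Omega=0$ and $r^\Sigma(z)=z^\mu$ with $\mu>1$. For large constant surface data we have $\theta\ge1$, so $c^\Sigma$ solves $\dot z=z^\mu-k^{\rm de}z$ and blows up.
\end{example}

\begin{assumption}[Mass control and intermediate sums]\label{ass:structure}
For $X\in\{\Omega,\Sigma\}$ there are weights $a_i^X>0$, a lower triangular matrix $Q^X\in\R_+^{N\times N}$ with positive diagonal, and $\mu^X\in[0,\infty)$, such that for all $\vec z\in\R_+^N$
\[
 \sum_ia_i^Xr_i^X(\vec z)\le C(1+|\vec z|),\qquad Q^X\vec r^X(\vec z)\le C(1+|\vec z|)^{\mu^X}\vec e .
\]
\end{assumption}

If $\mu^X\le1$, the first condition follows from the second by adding the rows. The next two lemmas use only the first condition. We write $\mathcal M(t)=\int_\Omega|\vec c(t)|+\int_\Sigma|\vec c^\Sigma(t)|$ and fix $h\in C^2(\overline\Omega)$ with $h\ge1$ and $\partial_{\vec\nu}h=1$. For $0\le\psi\in C^{1,1}(\overline\Omega)$, integration by parts gives
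\begin{equation}\label{eq:test}
\begin{split}
 \frac{\mathrm d}{\mathrm dt}\int_\Omega\psi\sum_ia_i^\Omega c_i&+\int_\Sigma\partial_{\vec\nu}\psi\sum_ia_i^\Omega d_ic_i\\
 &\le C\int_\Omega(\psi+|\nabla\psi|+|\Delta\psi|)(1+|\vec c|)+C\int_\Sigma\psi(1+|\vec c^\Sigma|)
\end{split}
\end{equation}
on any time interval on which $\vec v$ is bounded.

\begin{lemma}[Mass bound]\label{lem:mass}
$\mathcal M$ is bounded on bounded subintervals of $[0,T_{\max})$.
\end{lemma}

\begin{proof}
We have $\frac{\mathrm d}{\mathrm dt}\int_\Sigma\sum_ia_i^\Sigma c_i^\Sigma\le C(1+\mathcal M)+C\int_\Sigma|\vec c|$. Adding a large multiple of \eqref{eq:test} with $\psi=h$ removes the last term, and Gronwall's lemma applies.
\end{proof}

\begin{lemma}[Trace estimate]\label{lem:trace}
Suppose that $\mathcal M$ and $\vec v$ are bounded on $[0,T_{\max})$. Then there are $\alpha\in(0,2)$ and $C,\rho>0$ such that
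\[
 \int_{(t-r^2)^+}^t\int_{B_r^\Sigma(x)}|\vec c|\le Cr^{d+1-\alpha}\qquad\text{for }t<T_{\max},\ x\in\Sigma,\ r\le\rho,
\]
where $B_r^\Sigma$ denotes balls in $\Sigma$.
\end{lemma}

\begin{proof}
Condition \eqref{H1} holds on the double for the even extension of $(a_i^\Omega c_i)$, with $\vec b$ the reflected velocity and $\mm_t=C(1+|\vec c^\Sigma|)$ times the surface measure of $\Sigma$. It holds on $\Sigma$ for $(a_i^\Sigma c_i^\Sigma)$, with $\vec b=0$ and $\mm_t$ of density $C(1+|\vec c|)$. Choose $\alpha<2$ larger than the values of $\lambda$ for both phases. For $T<T_{\max}$ and small $\rho<\sqrt{T_{\max}}$ define
\[
 X=\sup r^{\alpha-d}\!\int_{B_r}\!|\vec c(t)|,\qquad
 Y=\sup r^{\alpha-d+1}\!\int_{B_r^\Sigma}\!|\vec c^\Sigma(t)|,\qquad
 Z=\sup r^{\alpha-d-1}\!\int_{(t-r^2)^+}^t\int_{B_r^\Sigma}\!|\vec c| .
\]
The suprema run over $t\le T$ and all balls of radius $r\le\rho$, and they are finite. Corollary~\ref{cor:morrey}(1) applies with $A=C\rho(1+Y)$ in the bulk and with $A=C\rho^2(1+Z)$ on the surface. Since the solution is bounded for $t\le\rho^2$, this gives
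\[
 X\le C_\rho+C\rho Y,\qquad Y\le C_\rho+C\rho^2Z,
\]
where $C_\rho$ is independent of $T$, and $C$ is independent of $T$ and $\rho$.

Next let $\pi$ be the nearest-point projection onto $\Sigma$, and let $\zeta_r$ be a cut-off on $\Sigma$ at scale $r$ which equals $1$ on $B_r^\Sigma$. The function $\psi=(\zeta_r\circ\pi)\big((1-\dist(\cdot,\Sigma)/r)^+\big)^2$ satisfies $\partial_{\vec\nu}\psi=2\zeta_r/r$ and $\psi+|\nabla\psi|+|\Delta\psi|\le Cr^{-2}$. Integrating \eqref{eq:test} over $((t-r^2)^+,t)$ yields $Z\le C(1+X+Y)$. For small $\rho$, the three inequalities bound $X$, $Y$ and $Z$ independently of $T$.
\end{proof}

\subsection{The global existence theorem and its proof}

\begin{theorem}[Global-in-time well-posedness]\label{thm:global}
Let Assumptions~\ref{ass:general} and~\ref{ass:structure} hold with
\[
 \mu^\Omega\le\mu_d(\kappa^\Omega),\qquad\mu^\Sigma\le\mu_{d-1}(\kappa^\Sigma).
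\]
Then, for all continuous non-negative initial data, \eqref{eq:sys} has a unique solution on $[0,\infty)$. If $\vec v$ and the mass $\mathcal M$ are bounded on $[0,\infty)$, then
\[
 \sup_{t\ge0}\big(\|\vec c(t)\|_{L_\infty(\Omega)}+\|\vec c^\Sigma(t)\|_{L_\infty(\Sigma)}\big)<\infty .
\]
\end{theorem}

The mass is bounded, for example, if $\sum_ia_ir_i^\Omega\le0$ and $\sum_ia_ir_i^\Sigma\le0$ with the same positive weights.

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:mass}, it suffices to show that the solution is bounded on $[0,T_{\max})$ whenever $\mathcal M$ and $\vec v$ are. We proceed in three steps:
\begin{enumerate}
\item the adsorbed mass generates a bounded heat potential on $\Sigma$;
\item after subtracting this potential, the surface system can be treated alone;
\item the desorption flux is then bounded, and the bulk system can be treated alone.
\end{enumerate}
In each phase, let $\dl$ and $\du$ be the extreme diffusivities. If they coincide, take $\du$ slightly larger than $\dl$. In either case the order of the intermediate sums is at most $1+2/\lambda$.

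(1) Let $z_i\ge0$ solve $\partial_tz_i-d_i^\Sigma\Delta_\Sigma z_i+z_i=k(1+|\vec c|)$ on $\Sigma$ with $z_i(0)=0$. In Duhamel's formula, consider the time lags in $[r^2/4,r^2]$ with $r=2^{-j}\rho$. By the Gaussian bound for the heat kernel of $\Sigma$ and Lemma~\ref{lem:trace}, they contribute at most $Cr^{1-d}r^{d+1-\alpha}=Cr^{2-\alpha}$. This is summable over $j\ge0$. For lags $\tau\ge\rho^2$ the kernel is at most $Ce^{-\tau}$, and the source has uniformly bounded integrals over unit time intervals. Hence $z_i$ is bounded.

(2) Put $u_i=a_i^\Sigma(c_i^\Sigma-z_i+\sup z_i)\ge a_i^\Sigma c_i^\Sigma$. Then
\[
 (\partial_t-d_i^\Sigma\Delta_\Sigma)u_i\le f_i:=a_i^\Sigma\big(r_i^\Sigma(\vec c^\Sigma)+z_i\big).
\]
Conditions \eqref{H1} and \eqref{H2} hold on $M=\Sigma$, with $Q=Q^\Sigma\operatorname{diag}(1/a_i^\Sigma)$. By Corollary~\ref{cor:bounded}, $\vec c^\Sigma$ is bounded.

(3) It follows that $\partial_{\vec\nu}c_i\le A$ for some constant $A>0$. The functions $u_i=a_i^\Omega(c_i+A(\max h-h))\ge a_i^\Omega c_i$ satisfy $\partial_{\vec\nu}u_i\le0$. Their even extensions therefore satisfy $\Lc_iu_i\le a_i^\Omega r_i^\Omega(\vec c)+C$ on the double. Again \eqref{H1} and \eqref{H2} hold, and Corollary~\ref{cor:bounded} shows that $\vec c$ is bounded.
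\end{proof}

\begin{remark}
The theorem also covers the solution class of \cite{AB}. Let $p\ge(d+2)/2$, and consider a non-negative local $W_p^{(1,2)}$-solution. It lies in every $L_q$, $q<\infty$, together with its trace, and so do all the rates. By the integral equations in Lemma~\ref{lem:local} it is continuous for $t>0$, and from any positive time on it coincides with our solution. It therefore extends uniquely to $[0,\infty)$.
\end{remark}

\section{Optimality of the exponents}\label{sec:blowup}

We first construct a self-similar pair of concentrations which dissipates mass and concentrates at any prescribed rate below the critical one.

\begin{lemma}[Singular profiles]\label{lem:profile}
Let $0<\delta_1<\delta_2$ and $0<\lambda<\lambda_n(\delta_2/\delta_1)$. There are smooth positive functions $V_1,V_2$ on $([0,\infty)\times\R^n)\setminus\{(0,0)\}$, radial in $x$, such that
\[
 V_i(\rho^2s,\rho x)=\rho^{-\lambda}V_i(s,x)\quad(\rho>0),\qquad-\partial_s(V_1+V_2)\le\Delta(\delta_1V_1+\delta_2V_2).
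\]
\end{lemma}

\begin{proof}
Let $\beta=n-\lambda$, and choose $\delta_1<a_1<a_2<\delta_2$ with $a_2/a_1>\kappa_n(\lambda)$. The functions $P_1(y)=P_\inn(y/\sqrt{a_1})$ and $P_2(y)=P_\out(y/\sqrt{a_2})$ solve $yP_j'=\Rc(y,P_j,1/a_j)$. Since $\sqrt{a_1}\,y_\inn<\sqrt{a_2}\,y_\out$, there is an interval $[y_1,y_2]$ on which $P_1>\beta>P_2$. Let $\chi=1$ for $y\le y_1$, $\chi=0$ for $y\ge y_2$, and
\[
 \chi(y)=\Big(1+\exp\Big(\frac A{y_2-y}-\frac A{y-y_1}\Big)\Big)^{-1}\qquad\text{in between}.
\]
Then $\chi$ is smooth and $-\chi'\ge c_0A\chi(1-\chi)$. Put
\[
 P=\chi P_1+(1-\chi)P_2,\qquad1/a=\chi/a_1+(1-\chi)/a_2 .
\]
As $\Rc$ is a quadratic polynomial in its last two arguments, for large $A$ we have
\[
 yP'-\Rc(y,P,1/a)\le y\chi'(P_1-P_2)+C\chi(1-\chi)\le0 .
\]
By \eqref{eq:riccati}, the function $\Psi(y)=\exp(-\int_0^yP(\sigma)\sigma^{-1}\dd\sigma)$ satisfies $a\Delta\Psi+\frac y2\Psi'+\frac\beta2\Psi\ge0$.

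Let $m(y)=\exp\int_0^y\frac{\sigma}{2a(\sigma)}\dd\sigma$ and $F=m\Psi/a$, regarded as radial functions of $x\in\R^n$. Then $\nabla(aF)-\frac x2F=m\nabla\Psi$, and the divergence of the right-hand side is at least $-\frac\beta2F$. Hence
\[
 \Delta(aF)\ge\frac\lambda2F+\frac12x\cdot\nabla F .
\]
This says that $V=s^{-\lambda/2}F(x/\sqrt s)$ and $W=s^{-\lambda/2}(aF)(x/\sqrt s)$ satisfy $-\partial_sV\le\Delta W$. For $|x|\ge y_2\sqrt s$ we have $W=a_2V$, and the substitution $\tau=1+s\sigma$ in $\Psi_\out$ gives
\[
 V=C\int_0^\infty e^{-\sigma|x|^2/(4a_2)}\sigma^{\lambda/2-1}(1+s\sigma)^{\beta/2-1}\dd\sigma .
\]
For $x\ne0$ this is smooth and positive up to $s=0$. It remains to set $V_1=(\delta_2V-W)/(\delta_2-\delta_1)$ and $V_2=(W-\delta_1V)/(\delta_2-\delta_1)$.
\end{proof}

\begin{theorem}[Blow-up above the critical exponents]\label{thm:blowup}
Let $\Sigma$ be smooth, $\vec v=0$ and $N\ge d+3$. Let the diffusivities and the constants in the Langmuir law \eqref{eq:langmuir} be arbitrary. Let $(X,n)=(\Omega,d)$ or $(X,n)=(\Sigma,d-1)$, and let $\mu>\mu_n(\kappa^X)$. Then there are rates $\vec r^X$ as in Assumption~\ref{ass:general}, with polynomially bounded derivatives and with
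\[
 \sum_ir_i^X(\vec z)\le0,\qquad|\vec r^X(\vec z)|\le C(1+|\vec z|)^\mu,
\]
such that \eqref{eq:sys}, without reactions in the other phase, has a solution with $T_{\max}<\infty$.
\end{theorem}

\begin{proof}
Write $\delta_i$ for the diffusivities in the phase $X$, numbered so that $\delta_2/\delta_1=\kappa^X$. Apply Lemma~\ref{lem:profile} with $\lambda=2/(\mu-1)$. Put $k_i=0$ if $X=\Omega$ and $k_i=k_i^{\rm de}$ if $X=\Sigma$. We use Euclidean resp.\ geodesic normal coordinates $x$ around a point of $X$. Species $1$ and $2$ will react, while species $3,\dots,n+3$ are inert and record time and position.

\emph{Step 1: a background solution.} Take a solution without reactions, with smooth positive data, and denote its part in the phase $X$ by $\vec g$. If $X=\Sigma$, take the data so large that $\theta>1$ for a short time. In both cases $(\partial_t-\delta_i\Delta_X+k_i)g_i=0$ for a short time, and $\vec g$ is smooth near $x=0$ up to $t=0$.

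Write $\vec w=(w_0,\dots,w_n)=(g_3,\dots,g_{n+3})$. Choose the data so that $w_0(0,x)=A+B|x|^2$ and $w_j(0,x)=A+x_j$, $j\ge1$, in a small ball, and so that $w_0(0,\cdot)$ is larger outside this ball than inside. Take $B$ so large that $\partial_tw_0(0,0)=2n\delta_3B-k_3A>0$. Then the Jacobian of $\vec w$ with respect to $(t,x)$ is invertible at $(0,0)$. Choosing first $R$ and then $T$ small, we achieve the following on $S=[0,T]\times\overline{B_{2R}}$:
\begin{itemize}
\item $\vec w$ is bi-Lipschitz on $S$, and $g_1,g_2\ge c_0$ there;
\item $\vec w([0,T]\times\overline{B_R})$ and $\vec w([0,T]\times(\overline X\setminus B_{2R}))$ are disjoint compact sets.
\end{itemize}
As $S$ is convex, the inverse of $\vec w|_S$ extends to a Lipschitz map $\mathcal Z:\R^{n+1}\to S$. Let $\chi\in C_c^\infty(\R^{n+1};[0,1])$ equal $1$ on the first of the two compact sets and $0$ on the second.

\emph{Step 2: localising the profile.} Put $q=(1-|x|^2/R^2)^+$ and, for $i=1,2$,
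\[
 p_i=e^{-\Gamma t}q^4\,V_i(T-t,x),\qquad E_i=(\partial_t-\delta_i\Delta_X+k_i)p_i .
\]
Let $V=V_1+V_2$ and $W=\delta_1V_1+\delta_2V_2$. By homogeneity, $|x||\nabla W|\le CV$. Since $W$ is radial, it follows that $|\Delta_XW-\Delta W|\le CV$ and $|\nabla q^4||\nabla W|\le Cq^3V$. Moreover, $\Delta_Xq^4\ge c_0q^2-Cq^3$. Hence, for large $\Gamma$,
\[
 E_1+E_2\le e^{-\Gamma t}V\,(-\Gamma q^4+Cq^3-c_0q^2)\le0 .
\]
Set $\varrho=(T-t+|x|^2)^{1/2}$ and $b_i=g_i+p_i$. On $S\setminus\{(T,0)\}$ the functions $b_i$ and $E_i$ are locally Lipschitz, and
\begin{equation}\label{eq:sizes}
 b_i\ge c_0\varrho^{-\lambda},\qquad|E_i|+|\nabla_{t,x}b_i|\le C\varrho^{-\lambda-2},\qquad|\nabla_{t,x}E_i|\le C\varrho^{-\lambda-4}.
\end{equation}

\emph{Step 3: the rates.} Take $\eta\in C_c^\infty((\frac12,2);[0,1])$ with $\eta(1)=1$. For $\vec z\in\R_+^N$ write $\vec z'=(z_3,\dots,z_{n+3})$ and $Z=\mathcal Z(\vec z')$. Define $r_i^X=0$ for $i\ge3$ and
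\[
 r_i^X(\vec z)=\chi(\vec z')\,\eta\Big(\frac{z_1}{b_1(Z)}\Big)\,\eta\Big(\frac{z_2}{b_2(Z)}\Big)\,E_i(Z),\qquad i=1,2,
\]
with the value $0$ if $Z=(T,0)$. These rates have a non-positive sum and vanish if $z_1z_2=0$. Wherever they are non-zero, $\varrho(Z)^{-\lambda}\le Cz_1$. So by \eqref{eq:sizes} they are locally Lipschitz, with polynomially bounded derivatives, and $|r_i^X|\le Cz_1^{1+2/\lambda}=Cz_1^\mu$.

By the choice of $\chi$ and $\mathcal Z$, we have $r_i^X(b_1,b_2,g_3,\dots,g_N)=E_i$ on all of $[0,T)\times X$. If $X=\Omega$, replacing $g_1,g_2$ by $b_1,b_2$ changes nothing near $\Sigma$ and thus gives a solution of \eqref{eq:sys}. If $X=\Sigma$, the replacement preserves $\theta\ge1$, so $s_i^\Sigma=-k_ic_i^\Sigma$ and the surface equations hold. The bulk concentrations are then the solutions of the linear heat equations with $d_i\partial_{\vec\nu}c_i=k_ic_i^\Sigma$. In both cases $b_1(t,0)\to\infty$ as $t\to T$.
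\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Restarting the solution at a positive time gives compatible data in $W_p^{2-2/p}$ for all $p$. The examples thus belong to the class of \cite{AB}.
\item If one asks for a bound which is valid for all diffusivities, the optimal one is $\mu^\Omega\le2$, together with $\mu^\Sigma\le2$ for $d\ge3$ and $\mu^\Sigma\le3$ for $d=2$.
\item For pure bulk systems with no-flux boundary conditions, Corollary~\ref{cor:bounded} applies directly on the double, and the construction for $X=\Omega$ is unchanged. Hence $\mu_d(\kappa^\Omega)$ is the exact threshold for these systems too, for every $d\ge1$.
\item The rates in Theorem~\ref{thm:blowup} are not of mass-action type. We do not claim that the threshold is optimal within that smaller class, or for fewer than $d+3$ species.
\end{enumerate}
\end{remark}

\end{document}
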